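\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MM}{\widetilde{\mathfrak{M}}}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\du}[1]{\langle#1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Convergence for nonlinear discounted H-J equations]{A short proof of convergence for Hamilton-Jacobi equations depending nonlinearly on the unknown function}
\author{Claude}
\date{Autonomous unpublished manuscript}

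\begin{document}

\begin{abstract}
Consider a continuous Hamiltonian $H(x,p,u)$ on a closed manifold, convex and coercive in $p$ and strictly increasing in $u$, with $H_u(x,p,0)>0$. A theorem of Q.~Chen states that, at the critical value $c$, the solutions $u^\lam$ of
\[H\big(x,Du(x),\lam u(x)\big)=c\]
converge as $\lam\to0$, and gives two formulas for the limit. We prove the convergence by comparing $u^\lam$ with a convex combination of two subsolutions, using no Lagrangian, no minimizing curves and no Mather measures. The same comparison leads to both formulas.

The statement needs one correction: we assume that $H_u(x,\cdot,0)$ is constant on each segment contained in the critical level set. This is weaker than a differentiability property of the Lagrangian on which the original proof relies. A smooth example on the two-torus shows that the uncorrected theorem is false.
\end{abstract}
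\maketitle

\section{Introduction}

In all that follows, $M$ is a compact connected smooth Riemannian manifold without boundary. We write $(x,v)$ for points of $TM$ and $(x,p)$ for points of $T^*M$. The pairing is $\du{p,v}$, and $|\cdot|$ is the Riemannian norm on either bundle. Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense.

Given a continuous Hamiltonian $H:T^*M\times\R\to\R$, put $G(x,p):=H(x,p,0)$ and let $c(G)$ be its critical value. We consider the equation
\begin{equation}\label{HJl}\tag{HJ$_\lam$}
H\big(x,Du(x),\lam u(x)\big)=c(G),\quad x\in M,
\end{equation}
for small $\lam>0$, together with the critical equation
\begin{equation}\label{HJ0}\tag{HJ$_0$}
G\big(x,Du(x)\big)=c(G),\quad x\in M.
\end{equation}
Under the usual assumptions the solutions $u^\lam$ of \eqref{HJl} form a relatively compact family, whose accumulation points as $\lam\to0$ solve \eqref{HJ0}. The question is whether there is only one accumulation point.

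For $H=u+G(x,p)$ this is the vanishing discount problem, which goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} solved it for convex $G$, by building Mather measures from minimizing curves. Other proofs obtain the measures from the adjoint method \cite{MT} or from duality \cite{IMT}. Ziliotto \cite{Zil} showed that convergence can fail when $G$ is not convex.

Nonlinear dependence on $u$ was treated under structural conditions in \cite{GMT,CCIZ}, and for Tonelli Hamiltonians in \cite{WYZ}. Chen \cite{Chen} stated the convergence theorem for continuous convex Hamiltonians, and that theorem is our subject. Degenerate versions, with hypotheses placed on the Lagrangian, were later proved by Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} and by Ni and Zavidovique \cite{NZ}. The argument of \cite{NZ} is the simplest earlier one that we know.

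\subsection{Setting and main results}
The hypotheses of \cite{Chen} are as follows.
\begin{enumerate}
\item[\textbf{(H1)}] $H$ is convex in $p$.
\item[\textbf{(H2)}] For some $r_0>0$, $H(x,p,-r_0)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[\textbf{(H3)}] $H$ is strictly increasing in $u$.
\item[\textbf{(H4)}] The derivative $a(x,p):=H_u(x,p,0)$ exists, is continuous and positive, and
\[H(x,p,u)=G(x,p)+u\,a(x,p)+o(u)\quad\text{as }u\to0,\]
uniformly on compact subsets of $T^*M$.
\end{enumerate}
Convergence is asserted under these four hypotheses in \cite[Theorem 1.5]{Chen}. We do not prove that assertion as printed, because it is false; see Theorem \ref{main3}. We add the following condition.
\begin{enumerate}
\item[\textbf{(H5)}] If $G(x,\cdot)\equiv c(G)$ on a segment $[p,q]\subset T_x^*M$, then $a(x,p)=a(x,q)$.
\end{enumerate}
It is automatic if $G$ is strictly convex in $p$, or more generally if its critical level set contains no nontrivial segment of a fiber. It is also automatic if $a$ does not depend on $p$, as for $H=f(x,u)+F(x,p)$.

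\begin{The}\label{main1}
Assume \textup{(H1)--(H5)}. There is $\alpha_0>0$ such that, for $0<\lam<\alpha_0$, equation \eqref{HJl} has exactly one solution $u^\lam$, and this solution is Lipschitz. As $\lam\to0$, the functions $u^\lam$ converge uniformly to a Lipschitz solution $u^0$ of \eqref{HJ0}.
\end{The}

To describe the limit, we strengthen (H2) as in \cite{Chen}.
\begin{enumerate}
\item[\textbf{(H2*)}] For some $r_0>0$, $H(x,p,-r_0)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{enumerate}
Together with (H3), this makes the Lagrangian
\begin{equation}\label{Lag}
L(x,v,u):=\max_{p\in T^*_xM}\big\{\du{p,v}-H(x,p,u)\big\}
\end{equation}
finite and continuous for $u>-r_0$. Let $h$ be the Peierls barrier and $\MM$ the set of Mather measures of $L_G:=L(\cdot,\cdot,0)$; the definitions are recalled in Section \ref{sec_pre}. The next result is \cite[Theorem 1.8]{Chen}. Our only addition is to assume that the derivative appearing in its formulas exists.

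\begin{The}\label{main2}
Assume \textup{(H1), (H2*), (H3), (H4)}, and suppose that $L_u(x,v,0)$ exists for every $(x,v)\in TM$. Then \textup{(H5)} holds, $L_u(\cdot,\cdot,0)$ is continuous and negative, and the limit $u^0$ has the following two descriptions.
\begin{enumerate}
\item It is the largest element of the set $\FF$ of subsolutions $w$ of \eqref{HJ0} such that
\[\int_{TM}L_u(x,v,0)\,w(x)\,d\mu(x,v)\geq0\quad\text{for all }\mu\in\MM.\]
\item For every $x\in M$,
\begin{equation}\label{formula}
u^0(x)=\inf_{\mu\in\MM}\frac{\int_{TM}L_u(y,v,0)\,h(y,x)\,d\mu(y,v)}{\int_{TM}L_u(y,v,0)\,d\mu(y,v)}.
\end{equation}
\end{enumerate}
\end{The}

Finally, (H5) cannot be dropped from Theorem \ref{main1}.

\begin{The}\label{main3}
There is $H\in C^\infty(T^*\T^2\times\R)$ satisfying \textup{(H1), (H2*), (H3), (H4)} and $\frac12\leq H_u\leq\frac32$, for which $u^\lam(0,0)$ has no limit as $\lam\to0$.
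\end{The}

\begin{Rem}
The gap in \cite{Chen} lies in Lemma 4.1 of that paper, which claims that $L_u(x,v,0)$ always exists. The limiting covector $p_0$ in its proof depends on the side from which $u$ approaches $0$, so only one-sided derivatives are obtained. The rest of the argument uses the two-sided derivative.

The existence of that derivative implies (H5), by Theorem \ref{main2}. The reduction from (H2) to (H2*) in \cite{Chen} does not alter $H$ on the critical level set. Hence Theorem \ref{main1} covers every Hamiltonian for which the original proof is valid. It covers others too. For example, with $V\in C(M)$,
\[H=e^u\max\{|p|,|p|^2\}+u+V(x)\]
satisfies (H1)--(H5), while $L_u(x,v,0)$ does not exist for $|v|=1$, by Lemma \ref{lem_L}(1). The theorems of \cite{CFZZ,NZ} assume an expansion of $L$ in $u$, so Theorem \ref{main3} does not conflict with them.
\end{Rem}

\subsection{Notes on the method}
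The idea is easiest to see for $H=u+G(x,p)$ with $c(G)=0$. Let $w$ be a subsolution of \eqref{HJ0}. Take two discount factors $\lam<\beta$, put $t=\lam/\beta$, and consider
\[w_\lam:=(1-t)w+tu^\beta-\|w-u^\beta\|_\infty\leq u^\beta.\]
By convexity, almost everywhere,
\[G(x,Dw_\lam)\leq t\,G(x,Du^\beta)=-\lam u^\beta\leq-\lam w_\lam.\]
The comparison principle gives $u^\lam\geq w_\lam$. Keeping $\beta$ fixed, we get
\[\liminf_{\lam\to0}u^\lam\geq w-\|w-u^\beta\|_\infty.\]
If $w$ is an accumulation point, the last term can be made arbitrarily small. So each accumulation point lies above every other one, and the family converges.

For general $H$, the convexity inequality is replaced by an elementary pointwise statement, Lemma \ref{lem_mix}. Nothing else has to be added.

The proofs in \cite{DFIZ,WYZ,Chen,CFZZ,NZ} obtain convergence by identifying the limit. They pass to the Lagrangian, construct calibrated curves, bound their speeds, and show that suitable averages along them tend to Mather measures. The averages carry exponential weights in the first four papers, and are cut off at stopping times in \cite{NZ}. Our proof of Theorem \ref{main1} needs none of these steps, and it works directly with coercive Hamiltonians. Unlike the comparison argument of \cite{CCIZ}, it does not rely on the theorem of \cite{DFIZ}. Mather measures appear only in Theorem \ref{main2}, whose statement involves them. We do not address the degenerate cases of \cite{CFZZ,NZ}.

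Several ingredients are borrowed. Convex combinations of subsolutions are a classical tool in uniqueness proofs; see Ishii \cite{Ish2}. We have not seen them used with the weight $\lam/\beta$ to prove convergence. Section \ref{sec_est} is the standard argument, as in \cite{Chen}. In the proof of Theorem \ref{main2}, Steps 1 and 3 follow \cite{DFIZ,Chen}, and Step 2 uses the familiar first variation of the critical value, in the spirit of Ma\~n\'e \cite{Mane}. Our counterexample, like that of \cite{Zil}, oscillates on a sequence of small scales, and its barriers are perturbed test functions in the sense of Evans \cite{Evans}.

\medskip
Section \ref{sec_pre} lists the standard facts that we use, and Section \ref{sec_est} gives existence and compactness. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec_conv}. The appendix proves Theorem \ref{main3} and is not needed for the rest.

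\section{Preliminaries}\label{sec_pre}

\subsection{Viscosity solutions}
We use Perron's method \cite{Ish1}, the stability of solutions under uniform limits, and the following classical facts; see \cite{Barles,Fathi,LPV}.

\begin{Pro}\label{pro_visc}
Let $F\in C(T^*M)$ and $b\in\R$.
\begin{enumerate}
\item Suppose $F$ is coercive in $p$. Then subsolutions of $F(x,Du)=b$ are Lipschitz, with constant at most $\sup\{|p|:F(x,p)\leq b\}$. Solutions exist for exactly one value $b=c(F)$, the critical value. Subsolutions exist if and only if $b\geq c(F)$.
\item Suppose $F$ is convex in $p$. A Lipschitz function $w$ is a subsolution of $F(x,Du)=b$ if and only if $F(x,Dw)\leq b$ almost everywhere. In that case, for each $\vep>0$ there is $\phi\in C^\infty(M)$ with $F(x,D\phi)\leq b+\vep$ on $M$.
\end{enumerate}
\end{Pro}

We take the comparison principle in the form given in \cite[Theorem 3.2]{CCIZ}.

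\begin{Pro}\label{pro_comp}
Let $F\in C(T^*M\times\R)$ be strictly increasing in its last variable. If $F(x,Du,u)=b$ has a Lipschitz solution, then each of its subsolutions lies below each of its supersolutions.
\end{Pro}

\subsection{Aubry-Mather theory}
This subsection is used only for Theorem \ref{main2}. Let $F\in C(T^*M)$ be convex and superlinear in $p$, with Lagrangian $L_F(x,v)=\max_p\{\du{p,v}-F(x,p)\}$. For the facts below we refer to \cite{FS,DZ,DFIZ}.

A probability measure $\mu$ on $TM$ is \emph{closed} if $\int|v|\,d\mu<\infty$ and $\int\du{D\phi(x),v}\,d\mu=0$ for all $\phi\in C^1(M)$. One has
\begin{equation}\label{minact}
-c(F)=\min_{\mu\text{ closed}}\int_{TM}L_F\,d\mu,
\end{equation}
and the minimizers are called \emph{Mather measures}.

Let $h_t(x,y)$ be the infimum of $\int_0^t[L_F(\xi,\dot\xi)+c(F)]\,ds$ over Lipschitz curves $\xi$ joining $x$ to $y$ in time $t$. The \emph{Peierls barrier} is $h:=\liminf_{t\to\infty}h_t$, and the \emph{projected Aubry set} is $\cA:=\{z:h(z,z)=0\}$.

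\begin{Pro}\label{pro_h}
The barrier $h$ is finite and Lipschitz. For the equation $F(x,Du)=c(F)$:
\begin{enumerate}
\item $h(z,\cdot)$ is a solution and $-h(\cdot,z)$ is a subsolution, for each $z\in M$;
\item every subsolution $w$ satisfies $w(x)\leq w(y)+h(y,x)$ for all $x,y\in M$;
\item every solution $u$ satisfies $u(x)=\min_{z\in\cA}\{u(z)+h(z,x)\}$ for all $x\in M$.
\end{enumerate}
\end{Pro}

\section{\emph{A priori} bounds for solutions}\label{sec_est}

From now on we assume that $c(G)=0$. This is achieved by subtracting $c(G)$ from $H$, which changes none of $u^\lam$, $a$, $L_u$, $h$ and $\MM$.

By (H2) there is $M_0>0$ such that $H(x,p,-r_0)>0$ for $|p|>M_0$. Then (H3) and Proposition \ref{pro_visc}(1) give, for every $f\in C(M)$ with $f\geq-r_0$:
\begin{equation}\label{lip}
\text{all subsolutions of }H\big(x,Du,f(x)\big)=0\text{ are $M_0$-Lipschitz.}
\end{equation}

\begin{Pro}\label{pro_est}
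Assume \textup{(H2)} and \textup{(H3)}. There is $\alpha_0>0$ such that \eqref{HJl} has a unique solution $u^\lam$ for $0<\lam<\alpha_0$. These solutions are uniformly bounded and $M_0$-Lipschitz.
\end{Pro}

\begin{proof}
Since $G$ is coercive, \eqref{HJ0} has a solution $w$. By (H3), $w^-:=w-\max w\leq0$ is a subsolution of \eqref{HJl} and $w^+:=w-\min w\geq0$ is a supersolution. Put $\alpha_0:=r_0/(1+\max w-\min w)$ and let $\lam<\alpha_0$. A subsolution $u$ of \eqref{HJl} with $w^-\leq u\leq w^+$ is $M_0$-Lipschitz, by \eqref{lip} with $f=\lam u$. So the supremum of all such $u$ is $M_0$-Lipschitz, and it is a solution by Perron's method. Proposition \ref{pro_comp} gives uniqueness.
\end{proof}

\section{Convergence of the whole family}\label{sec_conv}

\subsection{Two lemmas}
In this subsection we assume (H1)--(H5).

\begin{Lem}\label{lem_mix}
Given $R,\vep>0$, there is $\beta_0>0$ with the following property. Let $0<\beta\leq\beta_0$, $x\in M$, $p,q\in T_x^*M$ and $s\in\R$, with $|p|,|q|,|s|\leq R$. If $G(x,p)\leq0$ and $H(x,q,\beta s)\leq0$, then
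\[H\big(x,(1-t)p+tq,\;t\beta(s-\vep)\big)\leq0\quad\text{for all }t\in(0,1].\]
\end{Lem}

\begin{proof}
Suppose that this fails for data $(\beta_n,x_n,p_n,q_n,s_n,t_n)$ with $\beta_n\to0$. By compactness we may assume that they converge to $(0,x,p,q,s,t)$, where $t\in[0,1]$. Put
\[z:=(1-t)p+tq,\qquad g_n(\tau):=G\big(x_n,(1-\tau)p_n+\tau q_n\big).\]
As $g_n$ is convex and $g_n(0)\leq0$, the quotient $g_n(\tau)/\tau$ is nondecreasing on $(0,1]$. Thus, for $t_n\leq\tau\leq1$,
\begin{equation}\label{chain}
-(s-\vep)\,a(x,z)+o(1)\leq\frac{g_n(t_n)}{t_n\beta_n}\leq\frac{g_n(\tau)}{\tau\beta_n}\leq\frac{g_n(1)}{\beta_n}\leq-s\,a(x,q)+o(1).
\end{equation}
The first inequality is the failure of the conclusion and the last is $H(x_n,q_n,\beta_ns_n)\leq0$, both expanded by (H4).

By \eqref{chain}, $\max_{[t_n,1]}|g_n|=O(\beta_n)$. Hence $G(x,\cdot)$ vanishes on $[z,q]$, and (H5) gives $a(x,z)=a(x,q)$. The two ends of \eqref{chain} now yield $\vep\,a(x,q)\leq0$, which contradicts (H4).
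\end{proof}

Both theorems rest on the next lemma.

\begin{Lem}\label{lem_key}
Let $w$ be a subsolution of \eqref{HJ0}. Suppose that $\beta_n\to0^+$, that $f_n\to w$ in $C(M)$, and that for each $n$ the equation
\begin{equation}\label{frozen}
H\big(x,D\phi,\beta_nf_n(x)\big)=0
\end{equation}
has a subsolution. Then $\liminf_{\lam\to0}u^\lam(x)\geq w(x)$ for all $x\in M$.
\end{Lem}

\begin{proof}
Let $\vep>0$, and take $\beta_0$ from Lemma \ref{lem_mix} with $R=M_0+\sup_n\|f_n\|_\infty$. Fix $n$ so large that $\beta_n\leq\min\{\beta_0,\alpha_0,r_0/R\}$ and $\|f_n-w\|_\infty\leq\vep$. Let $\phi$ be a subsolution of \eqref{frozen}. After subtracting a constant we have $\phi\leq w$. By \eqref{lip}, both $w$ and $\phi$ are $M_0$-Lipschitz.

For $0<\lam<\beta_n$, set $t=\lam/\beta_n$ and
\[w_\lam:=(1-t)w+t\phi-2\vep.\]
Then $w_\lam\leq w-2\vep\leq f_n-\vep$. By (H3) and Lemma \ref{lem_mix}, almost everywhere,
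\[H(x,Dw_\lam,\lam w_\lam)\leq H\big(x,(1-t)Dw+tD\phi,\;t\beta_n(f_n-\vep)\big)\leq0.\]
Proposition \ref{pro_visc}(2), applied to $H(x,p,\lam w_\lam(x))$, shows that $w_\lam$ is a subsolution of \eqref{HJl}. Hence $u^\lam\geq w_\lam$. Since $n$ is fixed, $w_\lam\to w-2\vep$ as $\lam\to0$. As $\vep$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{pro_est} and the Arzel\`a-Ascoli theorem, $\{u^\lam\}$ is relatively compact in $C(M)$. Let $w=\lim u^{\beta_n}$, with $\beta_n\to0$, be an accumulation point. It is Lipschitz, and it solves \eqref{HJ0} by stability. For $f_n=u^{\beta_n}$, equation \eqref{frozen} has the solution $\phi=u^{\beta_n}$. So Lemma \ref{lem_key} shows that $w'\geq w$ for every accumulation point $w'$. Exchanging $w$ and $w'$ gives $w'=w$. Therefore the whole family converges uniformly.
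\end{proof}

\subsection{Characterization of the limit}
We now work under the hypotheses of Theorem \ref{main2}, and begin with two simple facts about $L$. A \emph{maximizer for} $(x,v,u)$ is a covector attaining the maximum in \eqref{Lag}.

\begin{Lem}\label{lem_L}
\begin{enumerate}
\item If $p$ is a maximizer for $(x,v,0)$, then $L_u(x,v,0)=-a(x,p)<0$. Moreover, \textup{(H5)} holds.
\item The function $L_u(\cdot,\cdot,0)$ is continuous and, uniformly on compact subsets of $TM$,
\begin{equation}\label{Lexp}
L(x,v,u)=L_G(x,v)+u\,L_u(x,v,0)+o(u)\quad\text{as }u\to0.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The function $u\mapsto L(x,v,u)+H(x,p,u)$ is at least $\du{p,v}$, with equality at $u=0$. So its derivative at $0$ vanishes, which is the stated identity.

Now let $G(x,\cdot)$ be constant on $[p,q]$, and let $v$ be a subgradient of $G(x,\cdot)$ at the midpoint. The function $\du{\cdot,v}-G(x,\cdot)$ is affine on $[p,q]$ and attains its global maximum at the midpoint. Thus $p$ and $q$ are both maximizers for $(x,v,0)$, and $a(x,p)=a(x,q)$.

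(2) Let $(x_n,v_n,u_n)\to(x,v,0)$. Choose maximizers $p_n$ for $(x_n,v_n,0)$ and $q_n$ for $(x_n,v_n,u_n)$. They are bounded by (H2*) and (H3), and their accumulation points are maximizers for $(x,v,0)$. By (1), both $a(x_n,p_n)=-L_u(x_n,v_n,0)$ and $a(x_n,q_n)$ tend to $-L_u(x,v,0)$. This proves continuity. Next,
\[G(x_n,p_n)-H(x_n,p_n,u_n)\leq L(x_n,v_n,u_n)-L_G(x_n,v_n)\leq G(x_n,q_n)-H(x_n,q_n,u_n),\]
and by (H4) both bounds are $u_nL_u(x_n,v_n,0)+o(u_n)$. The sequence was arbitrary, so \eqref{Lexp} follows by compactness.
\end{proof}

For $f\in C(M)$ with $\|f\|_\infty<r_0$, put $H^f(x,p):=H(x,p,f(x))$. This Hamiltonian is convex and superlinear, and its Lagrangian is $L(x,v,f(x))$.

\begin{Lem}\label{lem_supp}
The Mather measures of all the Hamiltonians $H^f$ are supported in one compact set $\cK\subset TM$.
\end{Lem}

\begin{proof}
Each $H^f$ lies between $H(\cdot,\cdot,-r_0)$ and $H(\cdot,\cdot,r_0)$, so $c(H^f)$ is bounded independently of $f$. For $0<\vep<1$, take a smooth $\phi$ with $H^f(x,D\phi)\leq c(H^f)+\vep$. By coercivity, $|D\phi|$ is bounded independently of $f$ and $\vep$. So there is a constant $C$, independent of $f$ and $\vep$, such that $H^f(x,D\phi+e)\leq c(H^f)+C$ whenever $|e|\leq1$. Testing \eqref{Lag} with $p=D\phi$ and with $p=D\phi+e$ gives
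\[L(x,v,f(x))+c(H^f)-\du{D\phi,v}\geq\max\{-\vep,|v|-C\}\geq(|v|-C)^+-\vep.\]
The left side has integral zero against any Mather measure $\mu$ of $H^f$. Letting $\vep\to0$, we find that $\mu$ is supported in $\cK:=\{|v|\leq C\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lem_L}, Theorem \ref{main1} applies. It remains to prove the two descriptions of $u^0$.

\emph{Step 1: $u^0\in\FF$.} For $f=\lam u^\lam$ the equation $H^f(x,Du)=0$ has the solution $u^\lam$, so $c(H^f)=0$. Let $\mu\in\MM$. By \eqref{minact}, \eqref{Lexp} and Lemma \ref{lem_supp},
\[0\leq\frac1\lam\int\big[L(x,v,\lam u^\lam(x))-L_G(x,v)\big]\,d\mu\longrightarrow\int L_u(x,v,0)\,u^0(x)\,d\mu.\]

\emph{Step 2: $w\leq u^0$ for all $w\in\FF$.} Fix $\vep>0$ and put $f:=w-\vep$. Since $L_u(\cdot,\cdot,0)<0$,
\begin{equation}\label{strict}
\int L_u(x,v,0)\,f(x)\,d\mu>0\quad\text{for all }\mu\in\MM.
\end{equation}
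We claim that $c(H^{\beta f})\leq0$ for all small $\beta>0$. If not, \eqref{minact} and Lemma \ref{lem_supp} give $\beta_n\to0^+$ and closed measures $\mu_n$ on $\cK$ such that
\[\int L(x,v,\beta_nf(x))\,d\mu_n<0\leq\int L_G\,d\mu_n.\]
A subsequence converges weakly to a closed measure $\mu$ with $\int L_G\,d\mu=0$, so $\mu\in\MM$. Subtract the right integral from the left one, divide by $\beta_n$ and use \eqref{Lexp}. In the limit, $\int L_u(x,v,0)f(x)\,d\mu\leq0$, contrary to \eqref{strict}.

By the claim, $H(x,D\phi,\beta f(x))=0$ has a subsolution for all small $\beta>0$. Lemma \ref{lem_key}, applied to the critical subsolution $f$ with $f_n=f$, gives $u^0\geq w-\vep$. This proves (1).

\emph{Step 3: formula \eqref{formula}.} For $\mu\in\MM$ and $f\in C(M)$, define the average
\[A_\mu(f):=\frac{\int L_u(y,v,0)f(y)\,d\mu}{\int L_u(y,v,0)\,d\mu}.\]
A critical subsolution $w$ lies in $\FF$ exactly when $A_\mu(w)\leq0$ for all $\mu\in\MM$. The right side of \eqref{formula} is $\hat u(x):=\inf_\mu A_\mu(h(\cdot,x))$. Averaging $u^0(x)\leq u^0(y)+h(y,x)$ in $y$ and using Step 1, we get $u^0\leq\hat u$.

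Conversely, given $x$, choose $z\in\cA$ with $u^0(x)=u^0(z)+h(z,x)$. The subsolution $\hat u(z)-h(\cdot,z)$ belongs to $\FF$ by the definition of $\hat u$. Since $h(z,z)=0$, Step 2 gives $\hat u(z)\leq u^0(z)$. Proposition \ref{pro_h} also gives $h(y,x)\leq h(y,z)+h(z,x)$. Averaging this in $y$, we conclude that
\[\hat u(x)\leq\hat u(z)+h(z,x)\leq u^0(z)+h(z,x)=u^0(x).\qedhere\]
\end{proof}

\appendix
\section{Failure of convergence without (H5)}

We prove Theorem \ref{main3}. Points of $\T^2=(\R/2\pi\Z)^2$ are written $(x,y)$, and momenta $(p,q)$. In the example, the value of $u^\lam$ on the circle $\{y=0\}$ is determined by a transverse slope, seen at a scale that depends on $\lam$. We make this slope alternate between $0$ and $1$.

\medskip
\emph{Step 1: the slopes.} Set
\[r_n=4^{-n},\qquad\lam_n=e^{-2/r_n^2},\qquad g(y)=e^{-1/\sin^2y}\,\sin y,\]
with $g=0$ where $\sin y=0$. Let $\sigma_n=1$ for odd $n$ and $\sigma_n=0$ for even $n$. Choose $\zeta\in C^\infty(\R)$ with $\zeta(s)=s$ for $|s|\leq1$ and $\zeta(s)=0$ for $|s|\geq2$, and put
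\[\psi_n(y):=\sum_{k=1}^n(-1)^{k+1}r_k\,\zeta\Big(\frac{\sin y}{r_k}\Big).\]
These functions are uniformly bounded, and
\begin{equation}\label{inner}
\psi_n(y)=\sigma_n\sin y,\quad\psi_n'(y)=\sigma_n\cos y\qquad\text{if }|\sin y|\leq r_n.
\end{equation}
For fixed $y$, the sequence $\zeta'(\sin y/r_k)$ consists of ones, then at most one other value, then zeros. Hence $|\psi_n'|\leq B:=1+\|\zeta'\|_\infty$.

The $k$-th term of $g\psi_n'$ is supported in $\{|\sin y|\leq2r_k\}$. On that set each derivative of $g$ is $O(r_k^N)$ for every $N$. So the term has $C^j$ norm $O(r_k)$ for each fixed $j$, and $g\psi_n'$ converges to a smooth function $f$. For $m>n$, the difference $\psi_m'-\psi_n'$ is supported in $\{|\sin y|\leq r_n/2\}$, where $|g|\leq\lam_n^2$. Therefore
\begin{equation}\label{tail}
\|g\psi_n'-f\|_\infty\leq2B\lam_n^2.
\end{equation}

\medskip
\emph{Step 2: the Hamiltonian.} Choose $\delta\in(0,\frac12)$ and $\chi\in C_c^\infty(\R)$ with $|\chi|\leq\frac12$ and $\chi(q)=\delta q$ for $|q|\leq B+3$. Choose a smooth superlinear function $K:\R\to\R$ that vanishes on $[-B-2,B+2]$ and satisfies $K''\geq|\chi''|$ everywhere. Define
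\[H(x,y,p,q,u):=p+\sin x+g(y)q-f(y)+K(p)+K(q)+u+\chi(q)\cos x\cos y\sin u.\]
This function is smooth, and it is convex and superlinear in $(p,q)$. Also,
\[H_u=1+\chi(q)\cos x\cos y\cos u\in[\tfrac12,\tfrac32].\]
So (H1), (H2*), (H3) and (H4) hold.

By \eqref{tail}, the smooth functions $\phi_n=\cos x+\psi_n(y)$ satisfy $|G(\cdot,D\phi_n)|\leq2B\lam_n^2$. Test a critical solution with $\phi_n$ at a maximum point and at a minimum point of their difference. This gives $|c(G)|\leq2B\lam_n^2$ for all $n$, so $c(G)=0$.

\medskip
\emph{Step 3: barriers.} Put $b_n:=-\delta\sigma_n/2$. The function $(\cos x+b_n)(1+\delta\sigma_n\cos x)$ has mean zero. So there is a smooth periodic $\eta_n$, depending only on the parity of $n$, with
\begin{equation}\label{corr}
\eta_n'(x)+(\cos x+b_n)(1+\delta\sigma_n\cos x)=0,\qquad\eta_n(0)=0.
\end{equation}
Fix $\vep$ of either sign, with $0<|\vep|\leq1$, and let
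\[w_n(x,y):=\cos x+b_n+\psi_n(y)+\lam_n\eta_n(x)+\vep(2-\cos y).\]
These functions are uniformly bounded. For large $n$ their partial derivatives lie in $[-B-2,B+2]$, where $K=0$ and $\chi(q)=\delta q$. Using \eqref{tail}, we obtain
\begin{equation}\label{resid}
H(x,y,Dw_n,\lam_nw_n)=\vep\,g(y)\sin y+\lam_nQ_n+O(\lam_n^2)
\end{equation}
uniformly on $\T^2$, where
\[Q_n:=\eta_n'(x)+w_n\big(1+\delta\cos x\cos y\;\partial_yw_n\big)\]
is uniformly bounded. We claim that, for large $n$, the quantity \eqref{resid} has the sign of $\vep$ at every point.

Where $|\sin y|\geq r_n$, we have $g(y)\sin y/\lam_n\geq r_n^2e^{1/r_n^2}\to\infty$, so the first term dominates.

Where $|\sin y|\leq r_n$, \eqref{inner} gives, uniformly,
\[w_n=\cos x+b_n+\vep(2-\cos y)+o(1),\qquad\cos y\;\partial_yw_n=\sigma_n+o(1).\]
By \eqref{corr}, it follows that
\[Q_n/\vep=(2-\cos y)(1+\delta\sigma_n\cos x)+o(1)\geq\tfrac12+o(1).\]
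Since $g(y)\sin y\geq0$, the claim holds here as well.

Thus, for large $n$ and $\lam=\lam_n$, the function $w_n$ is a supersolution of \eqref{HJl} if $\vep>0$ and a subsolution if $\vep<0$. As $w_n(0,0)=1+b_n+\vep$, the comparison principle gives
\[u^{\lam_n}(0,0)-1-b_n\longrightarrow0.\]
So $u^{\lam_n}(0,0)$ tends to $1$ along even $n$ and to $1-\delta/2$ along odd $n$. This proves Theorem \ref{main3}.\qed

\end{document}
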